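\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\sP}{\mathfrak{P}}
\newcommand{\hd}{\mathscr{H}^d}
\newcommand{\hdc}{\mathscr{H}^d_\infty}
\newcommand{\ve}{\epsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Tree}{\mathrm{Tree}}
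\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the Azzam--Villa theorems]{A Short Proof of the Azzam--Villa Comparisons of Multiscale Geometric Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a lower content $d$-regular set and $R$ one of its Christ--David cubes. Azzam and Villa proved that the square sum of $\beta$-numbers below $R$ is comparable to $\hd(R)$ plus the total size of the cubes near which $E$ is far from every union of planes. They derived this, and its analogues for other uniform rectifiability criteria, from a general test and a corona decomposition by Ahlfors regular sets.

We give a short proof of these results. The trees come from a numerical recursion on the cubes of $E$, and the approximating set of a tree consists of one disc for each minimal cube. The scales at which this set fails to approximate $E$ satisfy a Carleson condition automatically, so no smoothing is needed.
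\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix integers $1\le d<n$. A closed set $F\subseteq\R^n$ is \emph{Ahlfors $d$-regular} with constant $C$ if
\[
r^d/C\le \hd(F\cap B(x,r))\le Cr^d\qquad\text{for }x\in F,\ 0<r<\diam F.
\]
It is \emph{uniformly rectifiable} (UR) if, in addition, there are $L,\theta>0$ such that each of these sets $F\cap B(x,r)$ shares measure at least $\theta r^d$ with an $L$-Lipschitz image of a ball of radius $r$ in $\R^d$. David and Semmes \cite{DS91,DS93} characterized UR sets in many ways. A typical criterion calls a ball bad when $F$ violates there some property that planes enjoy, and asks for a Carleson condition on the bad balls.

The Traveling Salesman Theorem of Jones and Okikiolu \cite{Jon90,Oki92} needs no upper regularity: it compares the length of any curve with a sum measuring its deviation from lines. Azzam and Schul \cite{AS18} found a version in higher dimensions for the following sets.

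\begin{definition}
A set $E\subseteq\R^n$ is \emph{$(c,d)$-lower content regular} if $\hdc(E\cap B(x,r))\ge cr^d$ for all $x\in E$ and $0<r<\diam E$.
\end{definition}

Let $\cD$ be the Christ--David cubes of such a set, with side lengths $\ell(Q)$ and balls $B_Q$ (see Section \ref{s:cubes}). For a ball $B$ of radius $r$, put
\begin{gather*}
\beta_E^{d,2}(B)^2=\inf_L\frac1{r^{d+2}}\int_0^r\hdc\big(\{x\in E\cap B:\dist(x,L)>u\}\big)\,u\,du,\\
d_B(E,F)=\frac1r\max\Big\{\sup_{y\in E\cap B}\dist(y,F),\ \sup_{y\in F\cap B}\dist(y,E)\Big\},
\end{gather*}
where $L$ runs over the $d$-planes. For $R\in\cD$, put
\[
\beta_E(R)=\ell(R)^d+\sum_{Q\subseteq R}\beta_E^{d,2}(3B_Q)^2\ell(Q)^d .
\]
Let $\mathrm{BWGL}(R,C_0,\ve)$ be the sum of $\ell(Q)^d$ over the cubes $Q\subseteq R$ such that $d_{C_0B_Q}(E,P)\ge\ve$ for every $d$-plane $P$. Define $\mathrm{BAUP}(R,C_0,\ve)$ in the same way, with $P$ running over all unions of $d$-planes.

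\begin{theorem}[Azzam--Schul]\label{t:AS}
Let $E$ be $(c,d)$-lower content regular, $C_0>1$ and $\ve>0$. Then for $R\in\cD$,
\[
\hd(R)+\mathrm{BWGL}(R,C_0,\ve)\lec_{C_0,\ve}\beta_E(R).
\]
\end{theorem}

The appendix relates this to the published statement. The harder part of \cite{AS18} is the reverse inequality for small $\ve$, which we do not use. Azzam and Villa \cite{AV21} showed that the reverse inequality survives when BWGL is replaced by other criteria of David and Semmes. Our purpose is to give a short proof of their theorems.

\begin{theorem}\label{t:baup}
Let $E\subseteq\R^n$ be $(c,d)$-lower content regular. There is $\ve_0=\ve_0(n,d,c)>0$ such that for $C_0>1$, $0<\ve\le\ve_0/C_0$ and $R\in\cD$,
\[
\beta_E(R)\sim_{C_0,\ve}\hd(R)+\mathrm{BAUP}(R,C_0,\ve).
\]
\end{theorem}

The next statement concerns the Local Symmetry (LS), Local Convexity (LCV) and Generalized Weak Exterior Convexity (GWEC) conditions, which are recalled in Section \ref{s:app}.

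\begin{theorem}\label{t:LS}
Let $E$ and $\ve_0$ be as above, and let $\sP$ be LS, LCV or GWEC. Let $\sP(R,\ve)$ be the sum of $\ell(Q)^d$ over the cubes $Q\subseteq R$ for which $B_Q$ is $\ve$-bad for $\sP$. Then for $0<\ve\le\ve_0$ and $R\in\cD$,
\[
\beta_E(R)\sim_\ve\hd(R)+\sP(R,\ve).
\]
\end{theorem}

Behind these results is a general test \cite[Lemma 4.5]{AV21}: the upper bound for $\beta_E(R)$ holds for any criterion that guarantees UR and is stable in the Hausdorff distance. We prove it as Theorem \ref{t:meta}. Our tool is the following decomposition.

\begin{mainlemma}
Let $E$ be $(c,d)$-lower content regular, $Q_0\in\cD$ and $k_0\ge0$. Let $\cD(k_0)$ consist of $Q_0$ and its first $k_0$ generations of descendants, and let $\cB\subseteq\cD(k_0)$ be arbitrary. Then $\cD(k_0)$ has a partition into stopping-time regions $\Tree(R)$, with top cubes $R\in\Top$, such that the following hold.
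\begin{enumerate}
\item Each cube of $\cB$ is minimal in its region, and
\[
\sum_{R\in\Top}\ell(R)^d\lec\hd(Q_0)+\sum_{Q\in\cB}\ell(Q)^d .
\]
\item Let $\cT\subseteq\Tree(R)$ be a stopping-time region with minimal cubes $\cF$.
\begin{enumerate}[(a)]
\item For $A\ge2$, call $Q\in\cT$ \emph{$A$-rough} if $E\cap AB_Q$ is not covered by the cubes $S\in\cF$ with $\ell(S)\le\ell(Q)/A$. Then
\[
\sum_{Q\subseteq P,\ Q\ A\text{-rough}}\ell(Q)^d\lec_A\ell(P)^d\qquad\text{for all }P\in\cT.
\]
\item For $S\in\cF$, let $D_S$ be any closed $d$-dimensional disc concentric with $B_S$, of radius $r_S=\ell(S)/2000$. Then $\Sigma=\bigcup_{S\in\cF}D_S$ is Ahlfors $d$-regular with a constant $C_*=C_*(n,d,c)$.
\end{enumerate}
\end{enumerate}
\end{mainlemma}

The Main Lemma of \cite{AV21} approximates $E$ by skeleta of dyadic cubes instead. That form has had other uses \cite{Azz19,Vil19,DV22}, so we recover it in Corollary \ref{c:skeleta}, although our proofs of the theorems do not need it.

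The overall strategy is that of Azzam and Villa: approximate $E$ on each tree by an Ahlfors regular set, prove that this set is UR, and carry its $\beta$-numbers back to $E$. They run Frostman's construction on dyadic cubes, transfer the resulting trees to $\cD$, smooth them, and prove that the skeleton of the resulting Whitney cubes is regular. A second stopping time then handles the bad cubes. D\k{a}browski and Villa \cite{DV22} later built a related decomposition from a doubling Frostman measure, but they use the one from \cite{AV21} for estimates in terms of $\hd$.

Our stopping rule is the Frostman rule of \cite{AV21}, applied once, to numbers instead of measures, and directly on $\cD$. The main simplification comes from (2a). Near the boundary of the top cube, or next to a large minimal cube, $\Sigma$ can be a poor approximation of $E$. We leave this defect in place, because it occurs only at rough cubes and a Carleson condition tolerates them. This removes the second lattice and the smoothing. It also makes $\Sigma$ independent of the accuracy required, so that $\ve$ can be chosen after the regularity constant is known. Replacing stopped cubes by flat pieces is a familiar device in the subject, and the porosity argument in Lemma \ref{l:boundary} is the classical one behind the small boundaries of cubes, see \cite{Chr90}.

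We use no result of \cite{AV21}. Besides the existence of the cubes, we quote only theorems of David and Semmes about Ahlfors regular sets and, for the lower bounds on $\beta_E(R)$, Theorem \ref{t:AS}. All of these are also quoted in \cite{AV21}.

\subsection{Outline}
Section \ref{s:prelim} fixes notation and states the results of David and Semmes. The Main Lemma is proved in Section \ref{s:main} and the general test in Section \ref{s:QP}. Section \ref{s:app} treats the four criteria together and proves Theorems \ref{t:baup} and \ref{t:LS}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Balls are closed, $r_B$ is the radius of $B$, and $\lambda B$ is the concentric ball of radius $\lambda r_B$. Constants, including those implicit in $\lec$ and $\sim$, may always depend on $n,d,c$ and the fixed number $\rho$ below. For a family $\cA$ of cubes we write
\[
\|\cA\|=\sum_{Q\in\cA}\ell(Q)^d .
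\]

\subsection{Christ--David cubes}\label{s:cubes}
Fix $0<\rho<1/1000$ and $c_0=1/500$. By \cite{Dav88,Chr90,HM12}, there are partitions $\cD_k$ of $E$, each refining the previous one, with the following properties. A cube $Q\in\cD_k$ has side length $\ell(Q)=5\rho^k$ and a center $\zeta_Q\in Q$, and
\begin{equation}\label{e:cube}
Q\subseteq B_Q:=B(\zeta_Q,\ell(Q)),\qquad \dist(\zeta_Q,E\setminus Q)\ge c_0\ell(Q).
\end{equation}
Moreover, every point of $E$ is within $\rho^k$ of the center of a cube of $\cD_k$. We let $\cD=\bigcup_k\cD_k$ be any such system. Cubes are labelled by their generation, and $Q'\subseteq Q$ means that $Q'$ is $Q$ or a descendant of $Q$. If $E$ is bounded we discard, as one must, the arbitrarily large copies of $E$, keeping the cubes with $\ell(Q)\le\rho^{-2}\diam E$.

By \eqref{e:cube}, disjoint cubes satisfy
\begin{equation}\label{e:sep}
|\zeta_Q-\zeta_{Q'}|\ge c_0\max\{\ell(Q),\ell(Q')\}.
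\end{equation}
Hence a ball of radius $\lambda\ell$ meets $\lec_\lambda1$ cubes of side length $\ell$, and each cube has boundedly many children. Lower content regularity gives $\hdc(Q\cap\frac{c_0}4B_Q)\gec\ell(Q)^d$, and the balls $\frac{c_0}4B_Q$ of disjoint cubes are disjoint. Therefore
\begin{align}
\ell(Q)^d&\lec\|\cA\| &&\text{if $\cA$ covers $Q$},\label{e:cover}\\
\|\cA\|&\lec\hd(Q) &&\text{if $\cA$ consists of disjoint subcubes of $Q$}.\label{e:pack}
\end{align}

A \emph{stopping-time region} is a finite family $\cT\subseteq\cD$ with a top cube $T$ containing all the others, such that if $Q\in\cT$, then $\cT$ contains every cube between $Q$ and $T$, and either all or none of the children of $Q$. We write $\cF$ for the minimal cubes of $\cT$, and $\cT(P)$ and $\cF(P)$ for the members of $\cT$ and $\cF$ contained in $P$. For $P\in\cT$, the family $\cF(P)$ is a partition of $P$.

\subsection{The theorems of David and Semmes}
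Let $F$ be Ahlfors $d$-regular. A subset of $F\times(0,\infty)$ is \emph{$K$-Carleson} if it lies in a Borel set $\cA$ with
\[
\int_{F\cap B(z,t)}\int_0^t\mathbf 1_{\cA}(x,r)\,\frac{dr}r\,d\hd(x)\le Kt^d\qquad\text{for }z\in F,\ 0<t\le\diam F.
\]
We identify the pair $(x,r)$ with the ball $B(x,r)$. Put
\[
b_F(x,r)^2=\inf_L\frac1{r^{d+2}}\int_{F\cap B(x,r)}\dist(y,L)^2\,d\hd(y).
\]

\begin{theorem}[David--Semmes]\label{t:DS}
Let $F$ be Ahlfors $d$-regular with constant $C$.
\begin{enumerate}
\item If $F$ is bounded and UR, then
\[
\int_F\int_0^{\diam F}b_F(x,r)^2\,\frac{dr}r\,d\hd(x)\le C'(\diam F)^d,
\]
where $C'$ depends only on $n,d,C$ and the UR constants.
\item Fix one of the criteria BAUP, LS, LCV, GWEC of Section \ref{s:app}. Suppose that for every $\ve\in(0,1)$ the $\ve$-bad balls of $F$ form a $K(\ve)$-Carleson set. Then $F$ is UR, with constants depending only on $n,d,C$ and the function $K$.
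\end{enumerate}
\end{theorem}

Part (1) is contained in the main theorem of \cite{DS91}. For (2), see \cite{DS91} and \cite[Chapter I.2]{DS93} for LS and LCV, \cite[Proposition II.3.18]{DS93} for BAUP, and \cite[Theorem II.3.28]{DS93} for GWEC.

\section{Proof of the Main Lemma}\label{s:main}

\subsection{Trees}
We define weights $m(Q)$ on $\cD(k_0)$, starting from the last generation. A cube of the last generation is \emph{stopped}. For any other cube, let $s(Q)$ be the sum of the weights of its children. Call $Q$ \emph{heavy} if $s(Q)>2\ell(Q)^d$, and \emph{stopped} if it is heavy or belongs to $\cB$. Set
\[
m(Q)=\begin{cases}\ell(Q)^d&\text{if $Q$ is stopped},\\ s(Q)&\text{otherwise}.\end{cases}
\]
In all cases $m(Q)\le2\ell(Q)^d$.

Let $\mathscr L$ be the last generation. The sum of $s(Q)-m(Q)$ over $Q\notin\mathscr L$ telescopes to $\|\mathscr L\|-m(Q_0)$. A term of this sum is at least $\ell(Q)^d$ if $Q$ is heavy, at least $-\ell(Q)^d$ if $Q\in\cB$, and zero if $Q$ is not stopped. With \eqref{e:pack}, this gives
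\begin{equation}\label{e:heavy}
\|\{\text{heavy cubes}\}\|\le\|\mathscr L\|+\|\cB\|\lec\hd(Q_0)+\|\cB\|.
\end{equation}

Let $\Top$ consist of $Q_0$ and the children in $\cD(k_0)$ of stopped cubes. Put each $Q\in\cD(k_0)$ in $\Tree(R)$, where $R$ is the smallest cube of $\Top$ containing $Q$. Then $\Tree(R)$ is a stopping-time region whose minimal cubes are exactly its stopped cubes. Each cube has boundedly many children and $\ell(Q_0)^d\lec\hd(Q_0)$, so \eqref{e:heavy} proves part (1).

For $Q\in\Tree(R)$, induction from the bottom shows that $m(Q)$ is the sum of $\ell(S)^d$ over the minimal cubes $S\subseteq Q$ of $\Tree(R)$. In particular $\ell(Q)^d\lec m(Q)$, by \eqref{e:cover}. So if $\cA\subseteq\Tree(R)$ consists of disjoint subcubes of some $P\in\Tree(R)$, then
\[
\|\cA\|\lec\sum_{Q\in\cA}m(Q)\le m(P)\le2\ell(P)^d .
\]
Thus, for a constant $M=M(n,d,c)$ that we now fix, every stopping-time region $\cT\subseteq\Tree(R)$ satisfies
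\begin{equation}\label{e:thin}
\|\cA\|\le M\ell(P)^d\quad\text{for all $P\in\cT$ and all disjoint families $\cA\subseteq\cT(P)$}.
\end{equation}
We call a stopping-time region \emph{thin} if it satisfies \eqref{e:thin}. We will prove part (2) for every thin region $\cT$.

\subsection{Rough cubes}
Fix $A\ge2$, and for $P\in\cT$ let
\[
\partial P=\{Q\in\cT(P):\dist(Q,E\setminus P)\le A\ell(Q)\}.
\]

\begin{lemma}\label{l:boundary}
For $P\in\cT$ we have $\|\partial P\|\lec_A\ell(P)^d$.
\end{lemma}

\begin{proof}
Let $\cW$ be the maximal cubes of $\cT(P)$ that are in $\cF$ or are not in $\partial P$. They are disjoint, so $\|\cW\|\le M\ell(P)^d$. Choose $N$ with $(A+2)\rho^N<c_0$.

Let $Q\in\partial P$. Its proper ancestors in $P$ all lie in $\partial P\setminus\cF$. Let $Q^*$ be the descendant of $Q$, $N$ generations down, that contains $\zeta_Q$. By \eqref{e:cube},
\[
\dist(Q^*,E\setminus P)\ge c_0\ell(Q)-2\ell(Q^*)>A\ell(Q^*).
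\]
So the chain from $Q$ down to $Q^*$ contains a cube of $\cW$. Every cube of $\partial P$ is therefore at most $N$ generations above a cube of $\cW$, and $\|\partial P\|\le(N+1)\rho^{-Nd}\|\cW\|$.
\end{proof}

\begin{proof}[Proof of (2a)]
Let $Q\in\cT(P)$ be $A$-rough, and let $y\in E\cap AB_Q$ lie in no minimal cube of side length at most $\ell(Q)/A$. If $y\notin P$, then $Q\in\partial P$.

Otherwise $y\in S$ for some $S\in\cF(P)$ with $\ell(S)>\ell(Q)/A$. Let $Q'\in\cT(P)$ be the smallest cube containing $Q$ with $\ell(Q')\ge\ell(S)$. Then
\[
\ell(S)\le\ell(Q')\le A\ell(S),\qquad\dist(Q',S)\le A^2\ell(S),
\]
so each $S$ gives rise to $\lec_A1$ cubes $Q'$. If $Q'\ne Q$, then $Q'$ is a non-minimal cube of the same generation as $S$. In that case $y\notin Q'$, and so $Q\in\partial Q'$.

By Lemma \ref{l:boundary} and \eqref{e:thin}, the sum in (2a) is at most
\[
\|\partial P\|+\sum_{S\in\cF(P)}\sum_{Q'}\big(\ell(Q')^d+\|\partial Q'\|\big)\lec_A\ell(P)^d+\|\cF(P)\|\lec\ell(P)^d.\qedhere
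\]
\end{proof}

We will often use (2a) in the following form: for $z\in\R^n$ and $t>0$,
\begin{equation}\label{e:local}
\big\|\{Q\in\cT:\ Q\text{ is $A$-rough},\ \ell(Q)\le t,\ \dist(z,Q)\le t\}\big\|\lec_At^d .
\end{equation}
To see this, consider the maximal cubes $P\in\cT$ with $\ell(P)\le t$ and $\dist(z,P)\le t$. Each is $T$ or has $\ell(P)>\rho t$, so there are boundedly many, and we apply (2a) to each. Note that minimal cubes are $2$-rough, so \eqref{e:local} applies to them.

\subsection{The union of discs}
Let $\mu=\hd|_\Sigma$, and for $Q\in\cT$ let $\Sigma_Q=\bigcup_{S\in\cF(Q)}D_S$. Since $r_S=c_0\ell(S)/4$, \eqref{e:sep} gives
\begin{equation}\label{e:discsep}
\dist(D_S,D_{S'})\ge2\max\{r_S,r_{S'}\}\qquad\text{for }S\ne S'.
\end{equation}
By \eqref{e:cover} and \eqref{e:thin},
\begin{equation}\label{e:mass}
\Sigma_Q\subseteq2B_Q,\qquad\mu(\Sigma_Q)\sim\|\cF(Q)\|\sim\ell(Q)^d .
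\end{equation}

\begin{proof}[Proof of (2b)]
Let $z\in\Sigma$ and $t>0$. If $B(z,t)$ meets more than one disc, then by \eqref{e:discsep} every disc $D_S$ that it meets has $r_S\le t/2$, and \eqref{e:local} applies with a multiple of $t$. So, whether it meets one disc or several,
\begin{equation}\label{e:discs}
\sum_{S:\ D_S\cap B(z,t)\ne\emptyset}\min\{t,r_S\}^d\lec t^d .
\end{equation}
This gives $\mu(B(z,t))\lec t^d$.

For the lower bound, let $z\in D_S$ and $t\le\diam\Sigma\le4\ell(T)$. If $t\le4\ell(S)$, then $\mu(D_S\cap B(z,t))\gec t^d$. Otherwise, let $Q\in\cT$ be the largest cube containing $S$ with $4\ell(Q)\le t$. Then $\ell(Q)\gec t$ and $\Sigma_Q\subseteq B(z,t)$, and we conclude by \eqref{e:mass}.
\end{proof}

The Main Lemma is proved. The upper bound and \eqref{e:mass} also show that $\diam\Sigma\sim\ell(T)$.

\subsection{Dyadic skeleta}
This subsection is not used later. Together with part (1) for $\cB=\emptyset$, the next statement is the Main Lemma of \cite{AV21}. We write $\partial_dI$ for the union of the closed $d$-dimensional faces of a dyadic cube $I$.

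\begin{corollary}\label{c:skeleta}
Let $\cT$ be as in part (2) of the Main Lemma, with top cube $T$. Let $C_0>4$, $0<\tau<1$ and $\delta(x)=\min_{S\in\cF}(\ell(S)+\dist(x,S))$. There is a family $\cC$ of disjoint dyadic cubes such that, with $E(\cT)=\bigcup_{I\in\cC}\partial_dI$:
\begin{enumerate}[(a)]
\item $E(\cT)$ is Ahlfors $d$-regular, with constant depending on $n,d,c,C_0,\tau$;
\item $E\cap C_0B_T\subseteq\bigcup_{I\in\cC}I\subseteq2C_0B_T$;
\item $\dist(x,E(\cT))\le\tau\delta(x)$ for $x\in E\cap C_0B_T$;
\item $\ell(I)\sim\tau\inf_I\delta$ for $I\in\cC$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $\delta$ is $1$-Lipschitz, bounded away from zero, and at most $(C_0+1)\ell(T)$ on $C_0B_T$. Let $\cC$ be the maximal half-open dyadic cubes $I$ that meet $E\cap C_0B_T$ and satisfy $\diam I\le\frac\tau2\inf_I\delta$. This family is finite, and (b) and (c) are immediate. The parent of $I\in\cC$ violates the inequality, so $2\diam I>\frac\tau2(\inf_I\delta-2\diam I)$. This gives (d), and in fact $\ell(I)\sim\tau\delta(y)$ for all $y\in\overline I$.

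We prove (a), allowing constants to depend on $C_0$ and $\tau$. Let $x\in E(\cT)$ and $0<r\le4C_0\ell(T)$.

\emph{Upper bound.} Consider the cubes $I\in\cC$ whose closures meet $B(x,r)$. If $r\le\delta(x)/2$, they all have $\ell(I)\sim\delta(x)$. So there are boundedly many, and each contributes $\lec r^d$.

Suppose $r>\delta(x)/2$. For each such $I$ choose $y\in I\cap E\cap C_0B_T$, and note that $|y-x|\le3r$ and $\delta(y)\le5r$. Let $S\in\cF$ attain the minimum defining $\delta(y)$, and let $Q_I\in\cT$ be the largest cube containing $S$ with $\ell(Q_I)\le\delta(y)$. With $a=C_0+1/\rho$ we have $\delta(y)\le a\ell(Q_I)$, and so $y\in(a+1)B_{Q_I}$. A minimal cube containing $y$ must have side length at least $\delta(y)\ge\ell(Q_I)$. Hence $Q_I$ is $(a+1)$-rough. Since $\ell(I)\sim\ell(Q_I)$ and $\dist(I,Q_I)\lec\ell(Q_I)$, the map $I\mapsto Q_I$ is boundedly many to one. Finally $\ell(Q_I)+\dist(x,Q_I)\lec r$, so \eqref{e:local} gives $\sum_I\ell(I)^d\lec r^d$.

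\emph{Lower bound.} If $r\le8\delta(x)$, a single skeleton containing $x$ contributes $\gec r^d$. Otherwise choose $S\in\cF$ with $\ell(S)+\dist(x,S)<r/8$, and let $Q\in\cT$ be the largest cube containing $S$ with $\ell(Q)\le r/8$. Then $\ell(Q)\gec r$, $Q\subseteq B(x,3r/8)$, and $\delta\le r/2$ on $Q$. The cubes $I\in\cC$ meeting $Q$ therefore have their closures in $B(x,r)$. They cover $Q$, so $\sum_I\ell(I)^d\gec\hdc(Q)\gec r^d$. As no point lies in more than $2^n$ of the skeleta, the lower bound follows.
\end{proof}

\section{A general lemma on quantitative properties}\label{s:QP}

A \emph{quantitative property} $\sP$ is a rule that, for every set $F\subseteq\R^n$, declares each ball centered on $F$ to be either $\sP$-good or $\sP$-bad for $F$. A cube $Q\in\cD$ is $\sP$-good if $B_Q$ is $\sP$-good for $E$, and we put
\[
\sP(Q_0)=\|\{Q\subseteq Q_0:Q\text{ is $\sP$-bad}\}\|.
\]
The test involves two properties $\sP$ and $\sP'$. In practice they are the same criterion, with more generous parameters in $\sP'$.

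\begin{definition}\label{d:QP}
Let $0<\ve<1$, $C_2\ge1$ and $C_1>4C_2/\rho$.
\begin{enumerate}[(i)]
\item The pair $(\sP,\sP')$ is \emph{$(\ve,C_1,C_2)$-continuous} if the following holds for all sets $E_1,E_2$. If $B$ is $\sP$-good for $E_1$ and $d_{C_2B}(E_1,E_2)<\ve$, then every ball $B'$ centered on $E_2$ with $C_2B'\subseteq B$ and $r_{B'}\ge r_B/C_1$ is $\sP'$-good for $E_2$.
\item $\sP'$ \emph{holds on discs} if there is $K_0$ with the following property. Whenever $F\cap B(\zeta,2s)$ is a $d$-dimensional disc $D$ with center $\zeta$ and radius $s$, the pairs in $D\times(0,s)$ that are $\sP'$-bad for $F$ form a $K_0$-Carleson set on $D$.
\item $\sP'$ \emph{guarantees UR} if every Ahlfors $d$-regular set with constant $C_*$ whose $\sP'$-bad balls form a $K$-Carleson set is UR, with constants controlled by $K$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:meta}
Let $E$ be $(c,d)$-lower content regular, and let $(\sP,\sP')$ satisfy (i), (ii) and (iii). Then for all $Q_0\in\cD$,
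\begin{equation}\label{e:meta}
\beta_E(Q_0)\lec\hd(Q_0)+\sP(Q_0),
\end{equation}
with a constant depending only on $n,d,c$ and the constants in (i)--(iii).
\end{theorem}

\begin{remark}
This is \cite[Lemma 4.5]{AV21}, where $\sP$ and $\sP'$ correspond to the parameters $(p_i)$ and $(c_ip_i)$. In place of (ii), it is assumed there that the $\sP'$-bad balls of a UR set are Carleson. That assumption is applied to small pieces of the approximating set, so the property is understood to be local: the status of $B$ depends only on the part of the set in a fixed multiple of $B$. For a local property it implies (ii), because discs are UR. The control of constants in (iii) is likewise part of the argument in \cite{AV21}. In the arXiv version, the right side of \eqref{e:meta} is printed with the parameters $(c_ip_i)$, but the estimate proved there has $(p_i)$, as here.
\end{remark}

In the next two lemmas, $\cT$ is a thin region with top cube $T$, and $\Sigma$ is its union of discs.

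\begin{lemma}\label{l:carleson}
Assume (i) and (ii), and suppose that all cubes of $\cT\setminus\cF$ are $\sP$-good. Then the $\sP'$-bad balls of $\Sigma$ form a $K$-Carleson set, where $K$ depends only on $n,d,c,\ve,C_2$ and $K_0$.
\end{lemma}

\begin{proof}
Let $A=5C_2/\ve$, and for $Q\in\cT$ let
\[
J_Q=\Big[\frac{\rho\ell(Q)}{4C_2},\frac{\ell(Q)}{4C_2}\Big).
\]
We claim that if $Q$ is not $A$-rough, then every $(x,r)\in\Sigma_Q\times J_Q$ is $\sP'$-good for $\Sigma$.

Write $\ell=\ell(Q)$, and let $x\in D_S$ with $S\in\cF(Q)$. Choose a cube $Q'$ of side length $\ell$ with $|\zeta_{Q'}-\zeta_S|\le\ell/5$. As $\zeta_{Q'}\in2B_Q$, this point lies in a minimal cube of side length at most $\ell/A$. Hence $Q'\in\cT\setminus\cF$, and $B=B_{Q'}$ is $\sP$-good for $E$. Since $|x-\zeta_{Q'}|\le\ell/4$, we have $B(x,C_2r)\subseteq B$, and also $r\ge\ell/C_1$.

It remains to compare $E$ and $\Sigma$ in $C_2B\subseteq(C_2+2)B_Q$. A point of $E\cap C_2B$ lies in a minimal cube of side length at most $\ell/A$, so it is within $\ell/A$ of $\Sigma$. Now let $y\in D_{S'}\cap C_2B$. Either $S'=S$, or $2r_{S'}\le|x-y|\le(C_2+1)\ell$ by \eqref{e:discsep}. In both cases $\zeta_{S'}\in(2C_2+3)B_Q\subseteq AB_Q$. Thus $\ell(S')\le\ell/A$, and $y$ is within $\ell/A$ of $E$. So $d_{C_2B}(E,\Sigma)\le1/A<\ve$, and (i) proves the claim.

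For $S\in\cF$, the intervals $J_Q$ with $S\subseteq Q\subseteq T$ cover $[r_S,\ell(T)/(4C_2))$, because $\rho<c_0$. So a bad pair $(x,r)$ with $x\in D_S$ and $r\le\diam\Sigma$ is of one of three kinds. We estimate the $d\mu\,dr/r$ measure of each kind in $B(z,t)\times(0,t)$, where $z\in\Sigma$.
\begin{itemize}
\item $r<r_S$. By \eqref{e:discsep} we have $\Sigma\cap B(\zeta_S,2r_S)=D_S$. By (ii), each disc meeting $B(z,t)$ contributes $\lec K_0\min\{t,r_S\}^d$. The total is $\lec K_0t^d$, by \eqref{e:discs}.
\item $(x,r)\in\Sigma_Q\times J_Q$ for an $A$-rough cube $Q$. By \eqref{e:mass}, such a cube contributes $\lec\ell(Q)^d$, and it contributes only if $\ell(Q)+\dist(z,Q)\lec C_2t$. The total is $\lec_{A}t^d$, by \eqref{e:local}.
\item $\ell(T)/(4C_2)\le r\le4\ell(T)$. The total is at most $\log(16C_2)\,\mu(B(z,t))\lec_{C_2}t^d$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{l:beta}
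If $\Sigma$ is UR, then
\begin{equation}\label{e:tree}
\sum_{Q\in\cT}\beta_E^{d,2}(3B_Q)^2\ell(Q)^d\le K_1\ell(T)^d,
\end{equation}
where $K_1$ depends only on $n,d,c$ and the UR constants of $\Sigma$.
\end{lemma}

\begin{proof}
Since $\beta_E^{d,2}\lec1$, the $3$-rough cubes contribute $\lec\ell(T)^d$, by (2a). Let $Q$ be any other cube of $\cT$, and let $\cF_Q$ be the family of minimal cubes meeting $3B_Q$. They cover $E\cap3B_Q$ and have side length at most $\ell(Q)/3$, so their discs lie in $4B_Q$.

Given a $d$-plane $L$, put $h_S=\sup_{x\in S}\dist(x,L)$. The set of $x\in E\cap3B_Q$ with $\dist(x,L)>u$ is covered by the cubes $S\in\cF_Q$ with $h_S>u$. Also $h_S\le\dist(y,L)+2\ell(S)$ for every $y\in D_S$. Hence
\[
\beta_E^{d,2}(3B_Q)^2\ell(Q)^{d+2}\lec\sum_{S\in\cF_Q}\ell(S)^dh_S^2\lec\int_{4B_Q}\dist(y,L)^2\,d\mu(y)+\sum_{S\in\cF_Q}\ell(S)^{d+2}.
\]
If $x\in\Sigma_Q$ and $r\ge6\ell(Q)$, then $4B_Q\subseteq B(x,r)$. Taking the infimum over $L$ and using \eqref{e:mass}, we get
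\[
\beta_E^{d,2}(3B_Q)^2\ell(Q)^d\lec\int_{\Sigma_Q}\int_{6\ell(Q)}^{7\ell(Q)}b_\Sigma(x,r)^2\,\frac{dr}r\,d\mu(x)+\sum_{S\in\cF_Q}\frac{\ell(S)^{d+2}}{\ell(Q)^2}.
\]

Now sum over $Q$. The domains of integration are disjoint. By Theorem \ref{t:DS}(1), together with $b_\Sigma\lec1$ and $\diam\Sigma\sim\ell(T)$, the integrals add up to $\lec\ell(T)^d$. A given $S$ belongs to $\cF_Q$ for boundedly many $Q$ in each generation, and only when $\ell(Q)\ge\ell(S)$. So the remaining terms add up to $\lec\|\cF\|\lec\ell(T)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:meta}]
By part (2b) of the Main Lemma, Lemma \ref{l:carleson}, (iii) and Lemma \ref{l:beta}, there is $K_1$ such that
\begin{equation}\label{e:goal}
\text{\eqref{e:tree} holds for every thin $\cT$ whose non-minimal cubes are $\sP$-good.}
\end{equation}
The rest of the proof uses only \eqref{e:goal}. Apply the Main Lemma with $\cB$ the family of $\sP$-bad cubes in $\cD(k_0)$. Then \eqref{e:goal} applies to each $\Tree(R)$, and so
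\[
\sum_{Q\in\cD(k_0)}\beta_E^{d,2}(3B_Q)^2\ell(Q)^d\le K_1\|\Top\|\lec K_1\big(\hd(Q_0)+\sP(Q_0)\big).
\]
Let $k_0\to\infty$ and recall that $\ell(Q_0)^d\lec\hd(Q_0)$.
\end{proof}

\section{Applications: BAUP, LS, LCV and GWEC}\label{s:app}

Let $B$ be a ball of radius $r$ centered on a set $F$. For each of the four criteria, we say that $B$ is \emph{$\ve$-good} for $F$ under the following condition, and \emph{$\ve$-bad} otherwise.
\begin{description}
\item[BAUP] $d_B(F,U)<\ve$ for some union $U$ of $d$-planes.
\item[LS] $\dist(2y-z,F)<\ve r$ for all $y,z\in F\cap B$.
\item[LCV] $\dist(\frac{y+z}2,F)<\ve r$ for all $y,z\in F\cap B$.
\item[GWEC] There is no $(n-d-1)$-dimensional sphere $\Gamma$ that lies in the set $\{p\in B:\dist(p,F)>\ve r\}$, can be contracted to a point within that set, and has convex hull meeting $F$.
\end{description}
Fix one criterion and write $\sP_\ve$ for the corresponding property. An $\ve$-good ball remains good when $\ve$ is increased.

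If $F$ is a $d$-plane, every ball centered on $F$ is $\ve$-good for all $\ve>0$. This needs comment only for GWEC. If $\Gamma$ misses $F$ and its convex hull meets $F$, then the $(n-d)$-plane spanned by $\Gamma$ meets $F$ in exactly one point. Projection along $F$ then takes $\Gamma$ homeomorphically to an ellipsoid surrounding the image of $F$. So $\Gamma$ cannot be contracted in $\R^n\setminus F$.

Put $C_1=17/\rho$ and $\Lambda=17C_1$. The first part of the next lemma is essentially the verification made in \cite[Sections 5--7]{AV21}.

\begin{lemma}\label{l:cont}
Let $0<\ve<1/\Lambda$.
\begin{enumerate}
\item The pair $(\sP_\ve,\sP_{\Lambda\ve})$ is $(\ve,C_1,4)$-continuous.
\item If $B'$ is centered on $F$ and $d_{21B'}(F,P)<\ve/2$ for some $d$-plane $P$, then $B'$ is $\Lambda\ve$-good for $F$.
\item $\sP_{\Lambda\ve}$ holds on discs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E_1,E_2,B,B'$ be as in Definition \ref{d:QP}(i), and put $t=r_B$. Then $17\ve t\le\Lambda\ve r_{B'}<r_{B'}$. For a point $y\in4B$ of either set, let $\hat y$ be a point of the other set with $|y-\hat y|<4\ve t$. If $y\in E_2\cap B'$, then $\hat y\in2B'\subseteq B$.

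\emph{BAUP.} Let $d_B(E_1,U)<\ve$. If $y\in E_2\cap B'$, then $\dist(y,U)<5\ve t$. If $u\in U\cap B'$, there is $w\in E_1\cap2B$ with $|u-w|<\ve t$, and then $|u-\hat w|<5\ve t$. So $d_{B'}(E_2,U)<\Lambda\ve$.

\emph{LS and LCV.} Let $y,z\in E_2\cap B'$. For LS, there is $w\in E_1$ with $|2\hat y-\hat z-w|<\ve t$. Then $w\in4B$ and $|2y-z-\hat w|<17\ve t$. For LCV, the same argument gives $\dist(\frac{y+z}2,E_2)<9\ve t$.

\emph{GWEC.} Suppose that a sphere $\Gamma$ shows $B'$ to be $\Lambda\ve$-bad for $E_2$. Choose $y\in E_2$ in its convex hull and put $v=\hat y-y$. If $p\in B'$ and $\dist(p,E_2)>\Lambda\ve r_{B'}$, then $p+v\in B$ and $\dist(p+v,E_1)>\ve t$. Indeed, a point $w\in E_1$ with $|p+v-w|<2\ve t$ would give $|p-\hat w|<10\ve t$. Translating $\Gamma$ and its contraction by $v$ therefore shows that $B$ is $\ve$-bad for $E_1$, a contradiction.

(2) Let $p$ be the point of $P$ nearest to the center of $B'$, and let $B=B(p,5r_{B'})$. Then $4B'\subseteq B$, $4B\subseteq21B'$ and $d_{4B}(P,F)<\ve$. Apply (1) with $E_1=P$ and $E_2=F$.

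(3) Let $F$ and $D$ be as in Definition \ref{d:QP}(ii). By (2), a bad pair $(x,r)$ with $x\in D$ has $x$ within $21r$ of the rim of $D$. For $r<t$, the points of $D\cap B(z,t)$ with this property have measure $\lec rt^{d-1}$. Integrating against $dr/r$ over $(0,t)$ gives $\lec t^d$.
\end{proof}

If one quotes the theorems of David and Semmes for a single small $\ve$, as in \cite{AV21}, the upper bounds for $\beta_E(R)$ now follow from Theorem \ref{t:meta}. The weaker form in Theorem \ref{t:DS}(2), which assumes a Carleson condition for every $\ve$, is also enough.

\begin{lemma}\label{l:eps}
There is an integer $j=j(n,d,c)\ge2$ such that, for every $(c,d)$-lower content regular set, \eqref{e:goal} holds with $\sP=\sP_{1/j}$ and $K_1=j$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $j$ there is a thin region $\cT_j$, on some $(c,d)$-lower content regular set, whose non-minimal cubes are $1/j$-good and for which \eqref{e:tree} fails with $K_1=j$. Let $\Sigma_j$ be its union of discs, which is Ahlfors regular with constant $C_*$.

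Fix $0<\ve<1/\Lambda$. For $j\ge1/\ve$, Lemmas \ref{l:carleson} and \ref{l:cont} show that the $\Lambda\ve$-bad balls of $\Sigma_j$ are Carleson with a constant independent of $j$. For each of the finitely many other $j$, they are Carleson with some finite constant, by Lemma \ref{l:cont}(3) and because $\Sigma_j$ has finitely many discs. Thus all the $\Sigma_j$ satisfy the hypothesis of Theorem \ref{t:DS}(2) with one function $K$, and so they are UR with the same constants. Lemma \ref{l:beta} now gives \eqref{e:tree} with $K_1$ independent of $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:baup} and \ref{t:LS}]
Let $\ve_0$ be the smallest of the numbers $1/j$ given by Lemma \ref{l:eps} for the four criteria. We showed in Section \ref{s:QP} that \eqref{e:goal} implies \eqref{e:meta}. Hence
\[
\beta_E(R)\lec\hd(R)+\sP_\ve(R)\qquad\text{for }0<\ve\le\ve_0.
\]
This is the upper bound in Theorem \ref{t:LS}. It also gives the upper bound in Theorem \ref{t:baup}, because $d_{B_Q}(E,U)\le C_0\,d_{C_0B_Q}(E,U)$.

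For the lower bounds, we have $\mathrm{BAUP}(R,C_0,\ve)\le\mathrm{BWGL}(R,C_0,\ve)$ by definition, and $\sP_\ve(R)\le\mathrm{BWGL}(R,21,\ve/(2\Lambda))$ by Lemma \ref{l:cont}(2). Theorem \ref{t:AS} finishes the proof.
\end{proof}

\appendix

\section{The Traveling Salesman estimate}

Theorem II of \cite{AS18}, in the form for cubes stated in \cite[Theorem 1.7]{Hyd21}, reads as follows. If $E$ is $(c,d)$-lower content regular, $C_0>1$ and $\ve>0$, then for a sufficiently large $\lambda\ge3$ and all $R\in\cD$,
\[
\hd(R)+\mathrm{BWGL}(R,C_0,\ve)\lec_{C_0,\ve,\lambda}\ell(R)^d+\sum_{Q\subseteq R}\beta_E^{d,2}(\lambda B_Q)^2\ell(Q)^d .
\]
To obtain Theorem \ref{t:AS} we must replace $\lambda$ by $3$. Choose $N$ with $\lambda\rho^N\le2$. The cubes fewer than $N$ generations below $R$ contribute $\lec_\lambda\ell(R)^d$. Any other cube $Q\subseteq R$ has an $N$th ancestor $\widehat Q\subseteq R$, and $\lambda B_Q\subseteq3B_{\widehat Q}$. By its definition, $r_B^{d+2}\beta_E^{d,2}(B)^2$ increases with $B$, so $\beta_E^{d,2}(\lambda B_Q)\lec_\lambda\beta_E^{d,2}(3B_{\widehat Q})$. Each $\widehat Q$ arises from $\lec_\lambda1$ cubes $Q$. The right side above is therefore $\lec_\lambda\beta_E(R)$.

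\end{document}
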